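\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{Anticommutative extensions of the $H$-list and\\ integrability of the Grassmann Adler map}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We embed the Grassmann Adler map in a three-parameter family of reversible, birational Yang-Baxter maps with a Lax representation, defined over any associative algebra. The family gives non-involutive Grassmann extensions of all five maps of the $H$-list. We also prove the conjecture that the Grassmann Adler map is Liouville integrable over the Grassmann algebra with $n$ generators, for every $n$. Its transfer maps of every period are Liouville integrable for even $n$, and integrable in the sense of Bogoyavlenskij for all $n$.
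\end{abstract}

\section{Introduction}
Set-theoretical solutions of the Yang-Baxter equation \cite{Drinfeld}, or Yang-Baxter maps, generate commuting transfer maps, whose invariants can be read off from a Lax matrix \cite{Veselov}. The reversible quadrirational Yang-Baxter maps of subclass $[2:2]$ on the projective line form two lists, $F$ and $H$ \cite{PSTV}. The $H$-list consists of $H_{\rm I}$, $H_{\rm II}$, $H^A_{\rm III}$, $H^B_{\rm III}$ and its most degenerate member $H_{\rm V}$, the Adler map \cite{Adler}. Yang-Baxter maps with Grassmann variables first appeared in \cite{GKM}. From a Darboux matrix of Xue and Liu \cite{XL}, Konstantinou-Rizos and Mikhailov \cite{KM} obtained the non-involutive \emph{Grassmann Adler map}
\begin{equation}\label{KM}
\begin{aligned}
u&=y+\frac{a-b}{x+y-\chi_1\psi_2},&\quad \xi_1&=\psi_1-\frac{a-b}{x+y}\chi_1,&\quad \xi_2&=\psi_2,\\
v&=x-\frac{a-b}{x+y-\chi_1\psi_2},& \eta_1&=\chi_1,& \eta_2&=\chi_2+\frac{a-b}{x+y}\psi_2 .
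\end{aligned}
\end{equation}
Later Grassmann examples include lifts of the lattice potential KdV and Boussinesq equations \cite{KRK,KR}, entwining maps \cite{AP}, and a different super Adler map \cite{Bruce}. Maps over division rings were studied in \cite{KK,KN}. In particular, Kassotakis and Kouloukas \cite{KK} found non-abelian versions of $H_{\rm I}$ and its degenerations. These have no additional fields and do not contain (\ref{KM}).

The dynamics of (\ref{KM}) was studied by Adamopoulou, Konstantinou-Rizos and Papamikos \cite{AKP}. Over the Grassmann algebra with $n$ generators, (\ref{KM}) is an ordinary map in dimension $3\cdot2^n$. They proved its Liouville integrability for $n=1$ and conjectured its integrability for all $n$. They also asked for a definition of complete integrability for Grassmann maps from which the integrability of such hierarchies would follow.

In this paper, we extend the construction of \cite{KM} from the Adler map to the whole $H$-list, and from Grassmann algebras to arbitrary associative algebras. One formula with three parameters covers all cases. We then prove the conjecture of \cite{AKP}, give a definition of the kind requested there, and verify it for all transfer maps of (\ref{KM}).

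Section 2 fixes the terminology. The new family is constructed in section 3, and the integrability results are proved in section 4. Section 5 states what is left open.

\section{Preliminaries}
\subsection{Grassmann algebras and superfunctions}
Let $\Gamma=\Gamma(n)=\Gamma_0\oplus\Gamma_1$ be the complex Grassmann algebra with generators $e_1,\dots,e_n$, split into its even and odd parts. The \emph{components} of an element are its coefficients in the monomial basis, and $\int$ denotes the coefficient of $e_1\cdots e_n$. For even $n$, the pairing $\int cc'$ is nondegenerate on $\Gamma_0$ and on $\Gamma_1$.

Rational superfunctions of even variables $z_1,\dots,z_m$ and odd variables $\phi_i,\bar\phi_i$, $1\le i\le N$, form the algebra $\mathcal R=\C(z)\otimes\Lambda(\phi,\bar\phi)$. The odd variables generate a nilpotent ideal $\m$, and $f^\circ=f\bmod\m$ is the \emph{body} of $f$. A \emph{birational Grassmann map} $T$ is a parity preserving automorphism of $\mathcal R$. When the variables take values in $\Gamma_0$ and $\Gamma_1$, it becomes a birational map $T_{(n)}$ in $2^{n-1}(m+2N)$ complex variables.

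\subsection{Yang-Baxter maps, transfer maps and integrability}
Consider a parametric map
\[
S_{a,b}:((x,\pmb\chi),(y,\pmb\psi))\mapsto((u,\pmb\xi),(v,\pmb\eta)),\qquad \pmb\chi=(\chi_1,\chi_2),\ \text{etc.}
\]
On a chain of sites, each carrying variables and a parameter, let $r_i$ replace the contents $(x,\pmb\chi;a)$, $(y,\pmb\psi;b)$ of sites $i$, $i+1$ by $(v,\pmb\eta;b)$, $(u,\pmb\xi;a)$. The \emph{Yang-Baxter equation}
\[
S^{12}_{a,b}\circ S^{13}_{a,c}\circ S^{23}_{b,c}=S^{23}_{b,c}\circ S^{13}_{a,c}\circ S^{12}_{a,b}
\]
is equivalent to $r_1r_2r_1=r_2r_1r_2$, and \emph{reversibility} means $r_i^2=id$. On a periodic chain of $N\ge2$ sites, the \emph{transfer maps} \cite{Veselov} are
\begin{equation}\label{transfer}
T_j=S^{j,j+N-1}\circ\cdots\circ S^{j,j+1}=\omega\circ r_{j+N-2}\circ\cdots\circ r_j,
\end{equation}
where $\omega$ moves the content of each site to the next one. For $N=2$, $T_1$ is $S_{a,b}$ itself.

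A birational map of $\C^D$ is \emph{Liouville integrable} if it preserves a rational Poisson bracket of rank $2k$ and has $D-k$ independent rational invariants in involution. It is \emph{integrable in the sense of Bogoyavlenskij} (cf.\ \cite{Bog}) if it preserves $k$ independent commuting rational vector fields and has $D-k$ independent rational invariants which these fields annihilate.

\section{Noncommutative extension of the $H$-list}
Let $\mathcal A$ be a unital associative algebra over $\C$. All variables in this section belong to $\mathcal A$, and no commutation relations are assumed. By the \emph{Grassmann case} we mean that $\mathcal A=\Gamma$, that $x,y$ are even and that $\pmb\chi,\pmb\psi$ are odd.

Fix $\alpha,\beta,\kappa\in\C$ and put $\gamma=\alpha+\beta$. Each Yang-Baxter parameter $a$ is a complex number with $\alpha^2a\ne\kappa$ and $\beta^2a\ne\kappa$. With $A=1+\beta x$ and $X=1+\gamma x$, define $M_a(x,\pmb\chi)=V_a^{-1}W_a$, where
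\begin{equation}\label{Lax}
V_a=\begin{pmatrix}1&-\beta&0\\-(\kappa x+a\alpha A)X^{-1}&\kappa&-\chi_1\\ \alpha\chi_2X^{-1}&0&1\end{pmatrix},\qquad
W_a=\begin{pmatrix}x&1&0\\ \lambda-aA&-\beta\lambda&0\\ \chi_2&0&1\end{pmatrix}.
\end{equation}
For $(\alpha,\beta,\kappa)=(0,0,1)$, this is the Lax matrix of \cite{KM}.

Statements in this section are understood to hold wherever the finitely many elements and matrices inverted in them, and in their proofs, are invertible. We check below that this is so when $x,y$ are generic complex numbers and $\pmb\chi=\pmb\psi=0$. For finite-dimensional $\mathcal A$, and in the Grassmann case, we therefore obtain identities between rational maps.

\subsection{A three-parameter family of Yang-Baxter maps}
Put $Y=1+\gamma y$ and
\[
B=(1+\beta y)X,\qquad Z=x+y+\gamma yx,\qquad \Delta=\kappa Z+a\alpha A-b\beta B-\chi_1\psi_2X .
\]

\begin{proposition}[Noncommutative $H$-family]\label{main}
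The map $S_{a,b}$ given by
\begin{subequations}\label{map}
\begin{align}
v&=x+(b-a)B\Delta^{-1}A, & u&=(Z-v)(1+\gamma v)^{-1},\\
\xi_1&=\psi_1+(b-a)B\Delta^{-1}(\chi_1+\beta\psi_1), & \eta_1&=\chi_1,\label{map-b}\\
\eta_2&=\chi_2+(b-a)(\alpha\chi_2-\psi_2X)\Delta^{-1}A, & \xi_2&=\psi_2X(1+\gamma v)^{-1}
\end{align}
\end{subequations}
is a reversible, birational Yang-Baxter map. For $a\neq b$, it is the unique solution of
\begin{equation}\label{refact}
M_a(u,\pmb\xi)M_b(v,\pmb\eta)=M_b(y,\pmb\psi)M_a(x,\pmb\chi).
\end{equation}
In the Grassmann case, it has the invariants $Z$ and
\[
I_0=\frac{(\chi_1+\beta\psi_1)(\chi_2-\alpha\psi_2/Y)}{1+\beta x}+\frac{(\psi_1+\beta\chi_1)(\psi_2-\alpha\chi_2/X)}{1+\beta y},
\]
and it coincides with (\ref{KM}) for $(\alpha,\beta,\kappa)=(0,0,1)$.
\end{proposition}

\begin{proof}
\emph{Potentials.} We use the passage between Yang-Baxter maps and lattice equations of \cite{PTV}. For generic parameters, the scalar equation behind (\ref{flip}) below is a form of the equation of Nijhoff, Quispel and Capel \cite{NQC}. For a chain with contents $(x_i,\chi_{1,i},\chi_{2,i};a_i)$, put $s_0=0$ and
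\[
\zeta_i=1+\gamma s_i,\qquad s_i=s_{i-1}+x_i\zeta_{i-1},\qquad \sigma_{i-1}=\chi_{1,i},\qquad \rho_i=\chi_{2,i}\zeta_{i-1}.
\]
Define $d_i=a_{i+1}-a_i$ and
\begin{gather*}
A_i=1+\alpha s_{i-1}+\beta s_i,\qquad p_i=\sigma_{i-1}+\beta\sigma_i,\qquad q_i=\alpha\rho_{i-1}-\rho_i,\\
\Delta_i=\kappa(s_{i+1}-s_{i-1})+\alpha a_iA_i-\beta a_{i+1}A_{i+1}-\sigma_{i-1}\rho_{i+1}.
\end{gather*}
We have $\zeta_i=(1+\gamma x_i)\zeta_{i-1}$. Hence $A_i$, $A_{i+1}$, $\Delta_i$ are the elements $A$, $B$, $\Delta$ for sites $i$, $i+1$, multiplied on the right by $\zeta_{i-1}$. It follows that $r_i$ exchanges $a_i$ and $a_{i+1}$ and changes only $s_i,\sigma_i,\rho_i$, by the rule
\begin{equation}\label{flip}
U_i\mapsto U_i+d_iQ_{i+1}\Delta_i^{-1}P_i,\qquad
U_i=\begin{pmatrix}s_i&\sigma_i\\ \rho_i&*\end{pmatrix},\quad
Q_i=\begin{pmatrix}A_i\\ q_i\end{pmatrix},\quad P_i=(A_i,\ p_i).
\end{equation}
The entry $*$ is auxiliary and affects nothing else.

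\emph{Reversibility.} Let $E_i=1+\beta d_iA_{i+1}\Delta_i^{-1}$ and $F_i=1+\alpha d_i\Delta_i^{-1}A_i$. By (\ref{flip}), $r_i$ acts as
\begin{equation}\label{cov}
\begin{gathered}
P_i\mapsto E_iP_i,\qquad Q_{i+1}\mapsto Q_{i+1}F_i,\\
\Delta_i\mapsto\Delta_i+\alpha d_iA_i+\beta d_iA_{i+1}+\alpha\beta d_i^2A_{i+1}\Delta_i^{-1}A_i=E_i\Delta_iF_i .
\end{gathered}
\end{equation}
Thus $Q_{i+1}\Delta_i^{-1}P_i$ is unchanged, while $d_i$ changes sign. This gives $r_i^2=id$, and hence birationality.

In the scalar case with $\pmb\chi=\pmb\psi=0$, we have $B=1+\alpha x+\beta Z$. For fixed $x$, the elements $\Delta_1$, $E_1\Delta_1$, $\Delta_1F_1$ are then affine in $Z$, with nonzero slope $\kappa-b\beta^2$ or $\kappa-a\beta^2$. So the scalar map is defined and birational. Also $X\det V_a=\kappa-\alpha\beta a+\alpha(\kappa-\beta^2a)x$ is not identically zero. Therefore these quantities, and their images under the $r_i$, are generically invertible.

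\emph{The Yang-Baxter equation.} On three sites, put
\begin{equation}\label{Cdef}
C=(\kappa-\alpha^2a_1)A_1+\alpha\Delta_1+p_1\rho_3=(\kappa-\beta^2a_3)A_3-\beta\Delta_2-\sigma_0q_3 .
\end{equation}
Both expressions expand to $\kappa(1+\beta s_1+\alpha s_2)-\alpha\beta a_2A_2-\alpha\sigma_0\rho_2+p_1\rho_3$. With $R=(\alpha A_1,\ p_1)$, formulae (\ref{flip})--(\ref{Cdef}) give
\begin{align*}
r_1:&\quad \Delta_2\mapsto\Delta_2-d_1A_2\Delta_1^{-1}C,\qquad P_2\mapsto P_2+d_1A_2\Delta_1^{-1}R,\qquad Q_3\mapsto Q_3;\\
r_2:&\quad \Delta_1\mapsto\widetilde\Delta_1=\Delta_1+d_2C\Delta_2^{-1}A_2,\qquad C\mapsto CF_2,\qquad R\mapsto R.
\end{align*}
For $t\in\C$ and $D\in\mathcal A$, let $\Phi(t,D)=(\Delta_2-tA_2D^{-1}C)^{-1}(P_2+tA_2D^{-1}R)$. The value of $U_2$ after $r_1r_2r_1$ is
\begin{equation}\label{left}
U_2+(d_1+d_2)Q_3\Phi(d_1,\Delta_1),
\end{equation}
since the last $r_1$ does not change it. Its value after $r_2r_1r_2$ is obtained by applying $r_2$ to the data in (\ref{left}). The factors $E_2$ and $F_2$ cancel, and we get
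\begin{equation}\label{right}
U_2+d_2Q_3\Delta_2^{-1}P_2+d_1Q_3\Phi(d_1+d_2,\widetilde\Delta_1).
\end{equation}
The element $K=D-tC\Delta_2^{-1}A_2$ is invertible together with $\Delta_2-tA_2D^{-1}C$, the two being Schur complements of one matrix. Multiplication on the left by the latter element shows that
\[
\Phi(t,D)=\Delta_2^{-1}P_2+t\Delta_2^{-1}A_2K^{-1}(C\Delta_2^{-1}P_2+R).
\]
Now $K$ is the same for $(t,D)=(d_1,\Delta_1)$ and for $(d_1+d_2,\widetilde\Delta_1)$. Hence (\ref{left}) equals (\ref{right}).

This computation did not use $s_0=0$. Passing to the opposite algebra, exchanging $\alpha$ with $\beta$, and substituting
\[
s_i\to s_{3-i},\qquad \sigma_i\to(-1)^{i+1}\rho_{3-i},\qquad \rho_i\to(-1)^i\sigma_{3-i},\qquad a_i\to a_{4-i}
\]
preserves the form of (\ref{flip}) and exchanges $r_1$ with $r_2$. So the two final values of $U_1$ agree as well, and $r_1r_2r_1=r_2r_1r_2$.

\emph{The Lax equation.} Write $\Psi_i=(-1)^i(\zeta_if_i,\ s_if_i-h_i,\ -k_i)^T$, and put $\hat f_i=f_{i-1}+\alpha f_i$ and $\varphi_i=(1+\alpha s_i)f_i+\beta h_i$. The equation $V_{a_i}\Psi_i=W_{a_i}\Psi_{i-1}$ at site $i$ reads
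\begin{subequations}\label{lin}
\begin{gather}
f_i+s_i\hat f_i=h_{i-1}-\beta h_i,\qquad k_{i-1}+k_i=\rho_i\hat f_i,\label{lin-a}\\
\mathcal E_i:=\kappa(h_i-s_{i-1}f_i)+a_iA_i\hat f_i-\sigma_{i-1}k_i-\lambda\varphi_{i-1}=0 .
\end{gather}
\end{subequations}
Take the solution for $i=1,2$ with arbitrary $\Psi_0$. Apply $r_1$, marking new values by primes. Keep $\Psi_0$ and $\Psi_2$, and set
\[
(f_1',h_1',k_1')=(f_1,h_1,k_1)-(1,s_2,\rho_2)\varepsilon,\qquad \varepsilon=d_1(\Delta_1F_1)^{-1}A_1\hat f_1 .
\]
To prove (\ref{refact}), it suffices to show that (\ref{lin}) still holds. With $\delta=s_1'-s_1$, we have
\[
d_1A_1\hat f_1'=\Delta_1\varepsilon,\qquad \delta\hat f_1'=A_2\varepsilon,\qquad (\rho_1'-\rho_1)\hat f_1'=q_2\varepsilon .
\]
Equations (\ref{lin-a}) persist for $i=2$ by construction, and for $i=1$ by the last two relations. Next,
\[
\mathcal E_1'-\mathcal E_1=\big(\Delta_1-\kappa(s_2-s_0)-\alpha a_1A_1+\beta a_2A_2+\sigma_0\rho_2\big)\varepsilon=0 .
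\]
Finally, $\varphi_1=h_0-s_1f_0$ gives $\varphi_1'=\varphi_1-\delta f_0$, while $F_1f_1'=f_1-d_1\Delta_1^{-1}A_1f_0$ gives $A_2'\hat f_2'=A_2\hat f_2+\delta(\alpha^2f_2-f_0)$. Therefore
\[
\mathcal E_2'-\mathcal E_2=-d_1A_2\Delta_1^{-1}\big[(\kappa-\alpha^2a_1)A_1f_2+\Delta_1\hat f_2+p_1k_2-(\lambda-a_1)A_1f_0\big].
\]
By (\ref{lin-a}), the square bracket equals $\mathcal E_1-\beta\mathcal E_2$, which is zero.

\emph{Uniqueness.} At $\lambda=b$, the matrix $M_a(u,\pmb\xi)$ is invertible when $(b-a)(1+\beta u)$ is, and the kernel of $M_b(v,\pmb\eta)$ is generated by $(1,-v,-\eta_2)^T$. So a second solution of (\ref{refact}), marked by tildes, has the same $v$ and $\eta_2$. Cancelling $W_b$, we find
\[
M_a(\tilde u,\tilde{\pmb\xi})=M_a(u,\pmb\xi)\big(1-\mathbf c\,(\tilde\eta_1-\eta_1)\,(0,0,1)\big),
\]
where $\mathbf c$ is the second column of $V_b(v,\pmb\eta)^{-1}$. Since $(1,-\beta,0)M_a(u,\pmb\xi)=(u,1,0)$, this implies $(u,1,0)\,\mathbf c\,(\tilde\eta_1-\eta_1)=0$. The element $(u,1,0)\mathbf c$ is generically invertible, being $(1+\beta u)/\det V_b$ in the scalar case. Thus $\tilde\eta_1=\eta_1$, and the left factors coincide. Their kernel at $\lambda=a$ determines $u$ and $\xi_2$, and then $V_a$ determines $\xi_1$.

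\emph{The Grassmann case.} The element $Z=s_2$ is unchanged by $r_1$. So are $\sigma_2:=\sigma_0$ and $\rho_0:=\rho_2/\zeta_2$, and with these values $I_0=-p_1q_1/A_1-p_2q_2/A_2$. By (\ref{flip}) and (\ref{cov}), the two terms change by the opposite amounts $\pm d_1p_1q_2/\Delta_1$. Both $Z$ and $I_0$ are symmetric in the two sites, so they are invariants of $S_{a,b}$. The reduction to (\ref{KM}) follows from $\chi_1^2=\psi_2^2=0$.
\end{proof}

The same proof applies when $\chi_1,\psi_1$ are rows and $\chi_2,\psi_2$ are columns of equal length. Thus any number of pairs of odd fields is allowed.

\subsection{Bosonic limit and non-involutivity}
\begin{proposition}
In the Grassmann case, the map (\ref{map}) is non-involutive for all $\alpha,\beta,\kappa$ and $a\ne b$. Up to M\"obius equivalence and reparametrisation, every map of the $H$-list is a bosonic limit of (\ref{map}).
\end{proposition}

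\begin{proof}
By (\ref{map-b}), $S_{a,b}\circ S_{a,b}$ sends $\psi_1$ to $\xi_1$, which differs from $\psi_1$.

Now let the odd variables vanish. For $\gamma\ne0$, we obtain $(1+\gamma u)(1+\gamma v)=XY$ and
\[
\frac{1+\gamma v}{X}=\frac{(\kappa-a\beta^2)XY+\alpha\beta(b-a)Y-(\kappa-b\alpha^2)}{(\kappa-b\beta^2)XY+\alpha\beta(a-b)X-(\kappa-a\alpha^2)} .
\]
For $(\alpha,\beta)=(-1,1)$, we obtain $u+v=x+y$ and
\[
\frac{1+v}{1+x}=\frac{(\kappa-a)(x+y+2)-2\kappa}{(\kappa-a)(1+x)+(\kappa-b)(1+y)-2\kappa}.
\]
Apply the substitution $(x,a)\to(\hat x,\hat a)$ of the following table to each of $(x,a)$, $(u,a)$, $(y,b)$, $(v,b)$. Here ``generic'' means $\alpha\beta\kappa(\alpha^2-\beta^2)\ne0$.
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{c|c|c|c|c}
&(\alpha,\beta,\kappa)&\hat x&\hat a&\hat v\\ \hline
H_{\rm I}&\text{generic}&-\dfrac{\beta X}{\alpha}&\dfrac{\kappa/\alpha^2-a}{\kappa/\beta^2-a}&
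\hat x\,\dfrac{(1-\hat b)\hat x\hat y+(\hat b-\hat a)\hat y+\hat b(\hat a-1)}{(1-\hat a)\hat x\hat y+(\hat a-\hat b)\hat x+\hat a(\hat b-1)}\\
H_{\rm II}&(-1,1,1)&\dfrac{(a-1)(1+x)}{2}&\dfrac1{a-1}&\dfrac{\hat x}{\hat b}\,\dfrac{\hat a\hat x+\hat b\hat y+\hat a}{\hat x+\hat y+1}\\
H^A_{\rm III}&(-1,1,0)&a(1+x)&\dfrac1a&\dfrac{\hat x}{\hat b}\,\dfrac{\hat a\hat x+\hat b\hat y}{\hat x+\hat y}\\
H^B_{\rm III}&(1,0,1)&\dfrac1{1+x}&a-1&\hat x\,\dfrac{\hat a\hat x\hat y+1}{\hat b\hat x\hat y+1}\\
H_{\rm V}&(0,0,1)&x&-a&\hat x+\dfrac{\hat a-\hat b}{\hat x+\hat y}
\end{array}
\]
In each row, $\hat u$ is determined by the conserved product or sum. These are the normal forms of \cite{PSTV}, with $H_{\rm II}$ in its subtraction-free form.
\end{proof}

\section{Integrability of the Grassmann Adler map}
From now on, $S_{a,b}$ is the map (\ref{KM}), with arbitrary complex parameters. On a periodic chain, denote the content of site $i$ by $(x_i,\phi_i,\bar\phi_i;a_i)$. Put $g_i=x_i+x_{i+1}$, $\Delta_i=g_i-\phi_i\bar\phi_{i+1}$ and $\tau=d_i/\Delta_i$. Then $r_i$ exchanges $a_i$ and $a_{i+1}$, and acts by
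\begin{equation}\label{ri}
x_i\mapsto x_i+\tau,\quad x_{i+1}\mapsto x_{i+1}-\tau,\quad \phi_{i+1}\mapsto\phi_{i+1}+\tau\phi_i,\quad \bar\phi_i\mapsto\bar\phi_i-\tau\bar\phi_{i+1}.
\end{equation}
It preserves $Z=\sum x_i$. For even $N$, it also preserves
\[
\Omega=\sum_{i=1}^N(-1)^i(x_i^2-a_i+\phi_i\bar\phi_i),
\]
because the change is $\pm2(\tau\Delta_i-d_i)=0$. By (\ref{transfer}), each transfer map sends $\Omega$ to $-\Omega$.

For odd $N$, we use the $g_i$ as even coordinates. For even $N$, they satisfy $\sum(-1)^ig_i=0$ and determine the $x_i$ up to a shift by $(-1)^it$. This shift adds $2tZ$ to $\Omega$, so we may use $g_1,\dots,g_{N-1},\Omega$ as even birational coordinates.

\subsection{The map over $\Gamma(n)$}
The following is the conjecture of \cite{AKP}.

\begin{proposition}\label{conj}
For every $n\ge1$, the $3\cdot2^n$-dimensional map induced by (\ref{KM}) over $\Gamma(n)$ is Liouville integrable.
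\end{proposition}

\begin{proof}
In the above coordinates with $N=2$, the map is
\begin{equation}\label{linear}
Z\mapsto Z,\quad \Omega\mapsto-\Omega,\quad
\binom{\chi_1}{\psi_1}\mapsto R\binom{\chi_1}{\psi_1},\quad
\binom{\chi_2}{\psi_2}\mapsto R^{-1}\binom{\chi_2}{\psi_2},\quad
R=\begin{pmatrix}\frac{b-a}{Z}&1\\1&0\end{pmatrix}.
\end{equation}
Let $\mathbb K$ be the field of rational functions in the components of $Z$. Let $\mathbf q$ and $\mathbf q'$ be the vectors of components of $(\chi_1,\psi_1)$ and $(\chi_2,\psi_2)$. Then $\mathbf q\mapsto\mathbf R\mathbf q$ and $\mathbf q'\mapsto\mathbf R^{-1}\mathbf q'$, with $\mathbf R\in GL_{2^n}(\mathbb K)$. After a change of basis over $\mathbb K$, $\mathbf R$ is a direct sum of companion matrices $\mathbf R_s$ of sizes $l_s$. Every square matrix is similar to its transpose, so a $\mathbb K$-linear change replaces $\mathbf q'$ by a vector $\mathbf p$ with $\mathbf p\mapsto(\mathbf R^T)^{-1}\mathbf p$.

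Declare $\mathbf q,\mathbf p$ canonically conjugate, and declare the components of $Z$ and $\Omega$ to be Casimir functions. This bracket has rank $2^{n+1}$ and is preserved. The $2^n$ functions
\[
\mathbf p_s^T\mathbf R_s^{\,j}\mathbf q_s,\qquad 0\le j<l_s,
\]
are invariants. They are in involution because powers of $\mathbf R_s$ commute. Their gradients in $\mathbf p$ are independent whenever each $\mathbf q_s$ is a cyclic vector. The components of $Z$ and $\Omega^2$ supply $2^n$ further independent invariants, which are Casimir functions.
\end{proof}

Formula (\ref{linear}) also gives all iterates of the map explicitly. The proof relies on the involutivity of the bosonic limit, so longer chains need another method.

\subsection{Complete integrability in the Grassmann case}
For flows on supermanifolds, complete integrability was considered by Shander \cite{Shander}. We need a version for rational maps which passes to components. The difficulty is that the components of a nilpotent invariant, such as $\phi_1\bar\phi_1$, are functionally dependent, so further invariants have to be found. We regard $\phi$ as a column and $\bar\phi$ as a row.

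\begin{definition}\label{def}
A birational Grassmann map $T$ is \emph{completely integrable} if the following holds in suitable birational coordinates $z,\phi,\bar\phi$.
\begin{enumerate}
\item[(a)] $T$ preserves the Poisson superbracket given by a Poisson bracket of rank $2r$ on $\C(z)$ and by $\{\phi_i,\bar\phi_j\}=\delta_{ij}$, the remaining brackets of coordinates being zero.
\item[(b)] $T$ has even invariants $H_1,\dots,H_{m-r}$, $I_0,\dots,I_{N-1}$ in involution, and the bodies $H_j^\circ$ are independent.
\item[(c)] $I_j\equiv\tr(K^j\phi\bar\phi)\bmod\m^4$, where $K$ is an $N\times N$ matrix over $\C(z)$ whose characteristic polynomial has simple roots and has coefficients in $\C(H_1^\circ,\dots,H^\circ_{m-r})$.
\end{enumerate}
\end{definition}

\begin{proposition}[Passage to components]\label{descent}
If $T$ is completely integrable, then $T_{(n)}$ is Liouville integrable for every even $n\ge2$, and integrable in the sense of Bogoyavlenskij for every $n\ge1$.
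\end{proposition}

\begin{proof}
\emph{Diagonalisation.} Let $\mathbb F$ be obtained from $\C(z)$ by adjoining the eigenvalues $\lambda_k$ of $K$, and let $\cO=\mathbb F\otimes\Lambda(\phi,\bar\phi)$. The bracket extends uniquely to $\cO$. Since $\m$ is nilpotent, Newton's iteration lifts a simple root of the body of an even polynomial uniquely to an even root in $\cO$.

The body of $T$ fixes the characteristic polynomial of $K$, so it extends to $\mathbb F$. Lifting the image of a primitive element extends $T$ to a Poisson automorphism of $\cO$. The Galois group of $\mathbb F/\C(z)$ also acts by Poisson automorphisms.

Replace $H_j^\circ$ by $H_j$ in the characteristic polynomial of $K$, and let $\hat\lambda_k$ be the root with body $\lambda_k$. Define $J_1,\dots,J_N$ by the Vandermonde system $I_j=\sum_k\hat\lambda_k^{\,j}J_k$. All the $H_j$ and $J_k$ are in involution. Write $K=O\,\mathrm{diag}(\lambda_k)\,O^{-1}$, $\Theta=O^{-1}\phi$ and $\bar\Theta=\bar\phi O$. Then
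\[
J_k\equiv\Theta_k\bar\Theta_k\bmod\m^4 .
\]

\emph{A weight decomposition.} We argue as in the theory of Poincar\'e-Dulac normal forms. The commuting derivations $D_k=\{J_k,\cdot\}$ satisfy $D_k\mathbb F\subset\m^2$ and
\[
D_k\Theta_l\equiv\delta_{kl}\Theta_l,\qquad D_k\bar\Theta_l\equiv-\delta_{kl}\bar\Theta_l\pmod{\m^3}.
\]
So $D_k$ is diagonal on each $\m^s/\m^{s+1}$, with eigenvalues in $\{0,\pm1\}$, and $D_k^3-D_k$ is nilpotent on $\cO$. Hence $\cO$ is the direct sum of the joint generalised eigenspaces $\cO_\nu$, $\nu\in\mathbb Z^N$. The projections onto them are polynomials in the $D_k$. Each $D_k$ is a derivation of both the product and the bracket, so both operations add weights.

Let $\theta_k$ be the projection of $\Theta_k$ whose weight is the $k$th unit vector, and let $\bar\theta_k$ be the projection of $\bar\Theta_k$ of the opposite weight. They are odd and agree with $\Theta_k,\bar\Theta_k$ modulo $\m^3$. Every $f\in\mathbb F$ agrees modulo $\m^2$ with its projection of weight zero. By induction along the powers of $\m$, every element of $\cO$ is a combination of monomials in $\theta,\bar\theta$ with coefficients of weight zero. Therefore $\cO_\nu\subset\theta_k\cO$ if $\nu_k>0$. Since $H_j$ and $J_l$ have weight zero,
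\begin{equation}\label{ideal}
\{\theta_k,H_j\},\quad\{\theta_k,J_l\},\quad\{\theta_k,\theta_l\}\quad\text{belong to }\theta_k\cO .
\end{equation}
The map $T$ and the Galois automorphisms fix all $H_j$ and $I_j$. Each of them therefore permutes the pairs $(\hat\lambda_k,J_k)$, say by $k\mapsto k'$. It then sends $\theta_k$ to an even multiple of $\theta_{k'}$. The factor is invertible, because $\theta_k\notin\m^2$. The same statements hold for the $\bar\theta_k$.

\emph{Additional invariants.} Let $n\ge2$. Write a generic $\vartheta\in\Gamma_1$ as $e_1\vartheta'+\vartheta''$, where $\vartheta',\vartheta''$ do not involve $e_1$, and put
\[
\pi(\vartheta)=\vartheta''/\vartheta' .
\]
Since $(\vartheta'')^2=0$, we have $\pi(c\vartheta)=\pi(\vartheta)$ for invertible $c\in\Gamma_0$. The map $\pi$ has rank $2^{n-2}$. As $\vartheta,e_2,\dots,e_n$ generate $\Gamma$, both $\vartheta\Gamma_0$ and $\vartheta\Gamma_1$ have dimension $2^{n-2}$. In particular, $\ker d\pi=\vartheta\Gamma_0$.

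Elements of $\cO$ can be evaluated at generic $\Gamma$-valued points by Taylor's formula. Consider
\[
\Pi_j=\sum_k\lambda_k^{\,j}\,\pi(\theta_k),\qquad \bar\Pi_j=\sum_k\lambda_k^{\,j}\,\pi(\bar\theta_k),\qquad 0\le j<N,
\]
with $\lambda_k$ evaluated at the numerical part of $z$. By the previous step, their components are invariant under $T_{(n)}$. They are also Galois invariant, hence rational. Locally, the components of $(H,I,\Pi)$ and those of $(H,J,\pi(\theta))$ are functions of each other, so we may work with the latter.

\emph{Independence.} Multiply all odd coordinates by $t$ and let $t\to0$. The functions $H_j$, $t^{-2}J_k$, $\pi(\theta_k)$ tend, with their derivatives, to
\[
H_j^\circ(z),\qquad\Theta_k\bar\Theta_k,\qquad\pi(\Theta_k).
\]
Use $z,\Theta,\bar\Theta$ as local coordinates. The Jacobian matrix of the $H^\circ_j$ has an invertible maximal minor over $\Gamma_0$, so their components have rank $2^{n-1}(m-r)$. Each $\pi(\Theta_k)$ has rank $2^{n-2}$ in $\Theta_k$, and each $\Theta_k\bar\Theta_k$ has rank $2^{n-2}$ in $\bar\Theta_k$. By semicontinuity, $(H,I,\Pi)$ has at least $2^{n-1}(m-r+N)$ independent components.

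\emph{Liouville integrability.} Let $n$ be even, and extend the bracket to $\Gamma\otimes\cO$ by the sign rule. Every component of a homogeneous superfunction $f$ has the form $\int cf$, with $c\in\Gamma$ of the same parity. Define a bracket on the components of the coordinates by
\[
\Big\{\int cf,\int c'f'\Big\}=\int\{cf,c'f'\}.
\]
By the chain rule, this formula then holds for all homogeneous $f,f'$. So the new bracket satisfies the Jacobi identity and is preserved by $T_{(n)}$. Since the pairing is nondegenerate, its rank is $2^n(r+N)$. The required number of invariants is thus $2^{n-1}(m-r+N)$, and it remains to prove involutivity.

The components of the $H_j$ and $J_l$ commute by (b). Let $\pi_*$ be a component of $\pi(\theta_k)$. At a given point $P$, we have $d\pi_*=d\int c\theta_k$ for some constant $c\in\Gamma_1$. Since $d\pi$ vanishes on $\theta_k(P)\Gamma_0$, nondegeneracy of the pairing gives
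\[
c\,\theta_k(P)=0 .
\]
By (\ref{ideal}), the bracket of $\pi_*$ with any component of $H_j$, $J_l$ or $\theta_l$ vanishes at $P$. Hence so does its bracket with any component of $\pi(\theta_l)$.

\emph{Arbitrary $n$.} For $c\in\Gamma_0$, the derivations $c\{H_j,\cdot\}$ and $c\{I_j,\cdot\}$ define commuting rational vector fields preserved by $T_{(n)}$. Their pointwise span contains the fields $cD_k$. For $n\ge2$, they annihilate $H,I,\Pi,\bar\Pi$, by (\ref{ideal}) and its analogue for $\bar\theta_k$. We must show that the ranks of these fields and of these invariants add up to the dimension. The sum cannot exceed the dimension, so by semicontinuity it suffices to check the limit $t\to0$.

In that limit, the $z$-parts of the fields $c\{H_j,\cdot\}$ span the kernel of $dH^\circ$, of dimension $2^{n-1}r$. The field $cD_k$ moves only $(\Theta_k,\bar\Theta_k)$, with velocity $(c\Theta_k,-c\bar\Theta_k)$. Conversely, a velocity which preserves $\pi(\Theta_k)$, $\pi(\bar\Theta_k)$ and $\Theta_k\bar\Theta_k$ has the form $(c_1\Theta_k,c_2\bar\Theta_k)$ with $(c_1+c_2)\Theta_k\bar\Theta_k=0$. Generically, $\Theta_k$ and $\bar\Theta_k$ are two members of a system of $n$ generators of $\Gamma$. Thus $c_1+c_2=\mu\Theta_k+\bar\mu\bar\Theta_k$ for some odd $\mu,\bar\mu$, and the velocity is that of $cD_k$ with $c=c_1-\mu\Theta_k$. This settles $n\ge2$.

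For $n=1$, write $\Theta_k=t_ke_1$ and $\bar\Theta_k=\bar t_ke_1$. Up to the permutation $k\mapsto k'$, the map and the flows rescale $t_k$ and $\bar t_k$. The two factors are reciprocal, since the $J_k$ are preserved up to the same permutation. So the $H_j^\circ$ and the sums $\sum_k\lambda_k^{\,j}t_k\bar t_k$ are $m-r+N$ independent rational invariants, annihilated by $r+N$ independent fields.
\end{proof}

\subsection{Transfer maps of arbitrary period}
\begin{proposition}\label{transferprop}
For every $N\ge2$ and all $a_1,\dots,a_N\in\C$, the transfer maps of (\ref{KM}) are completely integrable, with a common bracket and common invariants. Consequently, over $\Gamma(n)$ they are Liouville integrable for all even $n$, and integrable in the sense of Bogoyavlenskij for all $n$.
\end{proposition}

\begin{proof}
\emph{The bracket.} With indices taken modulo $N$, put
\[
\{g_i,g_j\}=\delta_{i+1,j}-\delta_{i,j+1},\qquad\{\phi_i,\bar\phi_j\}=\delta_{ij},
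\]
and, for even $N$, let $\Omega$ be a Casimir function. The bracket of the $g_i$ is that of the dressing chain \cite{VS}. It is compatible with $\sum(-1)^ig_i=0$ for even $N$, and has rank $2r$ with $r=\lfloor(N-1)/2\rfloor$.

By (\ref{ri}), $r_i$ sends each coordinate $f$ to $f-\tau\{\Delta_i,f\}$, and $\{\Delta_i,\{\Delta_i,f\}\}=0$. So $r_i$ is the time-one map of the Hamiltonian derivation $\{-d_i\log\Delta_i,\cdot\}$, as in the construction of Noumi and Yamada \cite{NY}. The shift $\omega$ is also a Poisson map, which proves (a).

\emph{Invariants.} Let $\cL$ be the infinite, $N$-periodic, upper triangular matrix with
\[
\cL_{ii}=a_i,\qquad\cL_{i,i+1}=\phi_i\bar\phi_{i+1}-g_i,\qquad\cL_{i,i+2}=\phi_i\bar\phi_{i+2}+1,\qquad\cL_{ij}=\phi_i\bar\phi_j\quad(j>i+2).
\]
All its entries are even, so they commute. Let $G$ be the identity matrix with $\tau$ inserted at the positions $(i+1+sN,\,i+sN)$, $s\in\mathbb Z$. On each diagonal block with indices $i+sN$, $i+1+sN$, conjugation by $G$ gives
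\[
\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}\begin{pmatrix}a_i&-\Delta_i\\0&a_{i+1}\end{pmatrix}\begin{pmatrix}1&0\\-\tau&1\end{pmatrix}=\begin{pmatrix}a_{i+1}&-\Delta_i\\0&a_i\end{pmatrix}.
\]
Outside these blocks, it replaces $\phi$ by $G\phi$ and $\bar\phi$ by $\bar\phi G^{-1}$, adds $\tau$ to $g_{i-1}$, subtracts $\tau$ from $g_{i+1}$, and keeps the constant terms $1$. Thus $r_i$ acts as $\cL\mapsto G\cL G^{-1}$. The shift $\omega$ is a conjugation too.

Identify $\cL$ with the $N\times N$ matrix $L(w)$ with entries $\sum_s\cL_{i,j+sN}w^s$. This identification respects products, and
\[
L(w)=L_1(w)+\frac{\phi\bar\phi}{1-w},
\]
where $L_1$ is polynomial in $w$. The Taylor coefficients at $w=0$ of the traces $\tr L(w)^k$ are invariants of all transfer maps.

\emph{Involution.} We use the Adler-Kostant-Symes argument. Let $\Tr$ be the sum of the diagonal entries over one period. We have
\[
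\{\phi_i\bar\phi_j,\phi_k\bar\phi_l\}=\delta_{jk}\phi_i\bar\phi_l-\delta_{il}\phi_k\bar\phi_j,
\]
and the bracket of the $g_i$ accounts for the constant terms of $\cL_{i,i+2}$. Hence $\{\Tr U\cL,\Tr V\cL\}=\Tr(\cL[V,U])$ for constant, periodic, strictly lower triangular $U,V$ with finitely many nonzero diagonals.

The differential of the coefficient of $w^s$ in $\tr L^k$ is $\Tr(U_-\,d\cL)$, where $U=kw^{-s}L^{k-1}$ and $U_-$ is the strictly lower triangular part of the corresponding infinite matrix. Put $U_+=U-U_-$. Two such matrices $U,V$ commute with $\cL$, so
\[
\Tr(\cL[V_-,U_-])=\Tr(\cL[V_+,U_+])=0,
\]
the last commutator being strictly upper triangular. Therefore all the Taylor coefficients are in involution.

The algebra which they generate contains the coefficient $h_j$ of $w\lambda^j$ in $\det(\lambda-L(w))$. Since $(1-w)^k\tr L^k$ is a polynomial in $w$, it also contains
\[
I_j=-\frac1{j+1}\res_{w=1}\tr L(w)^{j+1}\equiv\tr(K^j\phi\bar\phi)\bmod\m^4,\qquad K=L^\circ(1).
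\]
As the invariants $H$ of Definition \ref{def}, we take $h_0,\dots,h_r$, together with $\Omega^2$ for even $N$. Their number is $N-r$.

\emph{Independence and simple spectrum.} The expansion of the determinant of the body is
\begin{equation}\label{det}
\det(\lambda-L^\circ(w))=\prod_i(\lambda-a_i)\pm w^2+(-1)^{N-1}w\sum_{\mathcal M}\ \prod_{(i,i+1)\in\mathcal M}(\lambda-a_{i+1})\prod_{i\ \rm uncovered}g_i ,
\end{equation}
where $\mathcal M$ runs over the sets of disjoint edges of the $N$-cycle. Indeed, the permutations that occur move each index forward by $0$, $1$ or $2$, and those contributing to $w^1$ go around the cycle once. The sum is the generating function of the integrals of the dressing chain \cite{VS}.

For $j\le r$, the leading monomial of $h_j^\circ$ in the graded lexicographic order is $g_1\cdots g_{N-2j}$. For $j>r$, $h_j^\circ$ is constant. These monomials are multiplicatively independent, so $h_0^\circ,\dots,h_r^\circ$ are algebraically independent in $\C[g_1,\dots,g_N]$. For even $N$, they are invariant under $g_i\mapsto t^{(-1)^i}g_i$, and a generic orbit of this scaling meets the hyperplane $\sum(-1)^ig_i=0$. So they remain independent on that hyperplane. As $\Omega$ is a separate coordinate, (b) follows.

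Setting $w=1$ in (\ref{det}) shows that the coefficients of $\det(\lambda-K)$ are the $h_j^\circ$ up to additive constants. A multiple root would be a root of the derivative, hence algebraic over $\C(h_1^\circ,\dots,h_r^\circ)$. Then $h_0^\circ$ would be algebraic over this field, a contradiction. This proves (c), and Proposition \ref{descent} gives the remaining assertions.
\end{proof}

For even $n$, the components of $Z$, together with those of $\Omega^2$ when $N$ is even, form a full set of invariant Casimir functions. So the definition of Liouville integrability used in \cite{AKP}, which asks for such a set, is satisfied here as well as in Proposition \ref{conj}.

\section{Conclusions}
The Grassmann Adler map of \cite{KM} is the most degenerate member of the family (\ref{map}), which extends the whole $H$-list. The Yang-Baxter property, reversibility and the Lax representation of this family require no commutation relations between the variables. For the Grassmann Adler map, we proved the conjecture of \cite{AKP} and the integrability of the transfer maps of every period. Proposition \ref{descent} does not use the Yang-Baxter equation, and applies to any Grassmann map satisfying Definition \ref{def}.

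Two questions are not settled here. For odd $n$ and $N\ge3$, we obtained commuting symmetries and a complementary set of invariants, but no Poisson bracket, because $\int$ then pairs even elements with odd ones. Also, our integrability proofs concern the case $(\alpha,\beta,\kappa)=(0,0,1)$. For the other members of the family, the Lax matrix (\ref{Lax}) provides invariants of the transfer maps, but we have not constructed an invariant bracket.

\end{document}
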